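\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Al}{\mathcal{A}_0}
\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\wt}{\widetilde}

\title{Second-Order Signatures via Ordinary Linking Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey and Leidy proved that every genus one Seifert surface for a slice knot carries a homologically essential simple closed curve of self-linking zero whose zero-th order signature, and one of whose first-order signatures, is zero. We give a short proof. The noncommutative Blanchfield duality behind the original argument is replaced by a computation of ordinary linking numbers in a covering space, and the rest is an Euler characteristic count. The method also treats surfaces of higher genus and $(2.5)$-solvable knots.
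\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \textbf{slice} if it is the boundary of a flat disk in $B^4$. We work in the topological category, so our results also cover smoothly slice knots. By work of Levine, a genus one Seifert surface for a slice knot carries a homologically essential simple closed curve $J$ of self-linking zero. Such a curve is called a \textbf{derivative} of $K$. If $J$ is slice then so is $K$, and one would like to know how much of the converse is true.

The first answers came from the invariants of Casson and Gordon \cite{CG}, which Gilmer related to the classical signatures of $J$ \cite{Gi}. Cooper sharpened this work. His conclusion concerns the \textbf{zero-th order signature} $\rho_0(J)$, the average of the Levine-Tristram signatures of $J$.

\begin{thm}[Cooper; see {\cite[Theorem 5.2]{COT2}} and \cite{GL}]
If $K$ is slice and $\Delta_K(t)\neq 1$, then each genus one Seifert surface for $K$ carries a derivative $J$ with $\rho_0(J)=0$.
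\end{thm}

Kauffman conjectured that $J$ can be chosen to be slice. Cochran and Davis disproved this, showing that even the signature function of $J$ need not vanish \cite{CD1}. Nevertheless, Cooper's theorem has an analogue one step down the derived series. The \textbf{first-order signatures} of $J$ are von Neumann $\rho$-invariants of metabelian covers of the zero surgery $M_J$, one for each isotropic submodule of the Alexander module. Our purpose is to give a simpler proof of the main theorem of Cochran, Harvey and Leidy \cite[Theorem 7.2]{CHL}.

\begin{thmA}
Let $\Sigma$ be any genus one Seifert surface for a slice knot $K$. Then $\Sigma$ carries a homologically essential simple closed curve of self-linking zero whose zero-th order signature is zero and one of whose first-order signatures is zero. (When $\Delta_K(t)=1$ these signatures are zero by convention.)
\end{thmA}

The proof in \cite{CHL} builds a $4$-manifold $W$ bounded by $M_J$ and checks that it is a \emph{null-bordism}. It then appeals to two theorems of \cite{CHL3}. One, \cite[Theorem 5.9]{CHL3}, makes certain $\rho$-invariants vanish. The other, \cite[Theorem 6.6]{CHL3}, says that the submodule selected by $W$ is isotropic. The latter has three ingredients: a Blanchfield form over the unlocalized group ring of a nonabelian group, a duality theorem for that form, and a comparison of that form with the classical one. We know of no other proof in the literature.

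We keep the manifold $W$ and dispense with this theory. Firstly, $\beta_1(W)=1$ and $\chi(W)=0$, and these two numbers force all intersection numbers to vanish in the relevant covers of $W$. That disposes of the $\rho$-invariants. Secondly, the same vanishing gives the isotropy directly. The infinite cyclic cover of $M_J$ is \emph{one boundary component} of a metabelian cover of $W$. Since this cover has no intersections, it computes linking numbers in that component just as $B^4$ computes them in $S^3$. Only the cyclic stabilizer of the component takes part, so the computation stays in $\Q[t,t^{-1}]$. It is the single line \eqref{eq:key}.

The individual tools are old. Euler characteristic counts of this kind occur in \cite{COT}, \cite{CHL3} and \cite[Section 2]{Cha}. Reading linking forms from a bounding $4$-manifold is a classical device; see \cite{CG}, and \cite[Section 3]{Cha} for a twisted version. Cochran and Davis, for a different purpose, pass to a subgroup of the coefficient group by cutting $W$ open \cite{CD2}. Our contribution is the observation that the classical computation, made at one boundary component of a noncompact cover, removes the need for higher-order Blanchfield forms. Apart from classical topology, the proof uses only the three general facts (A)--(C) of Section~\ref{sec:background}, which the original proof also needs.

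The genus one proof is complete at the end of Section~\ref{sec:fillings}. Section~\ref{sec:genus} derives the higher-genus theorem \cite[Theorem 7.4]{CHL} from the same lemmas. Remark~\ref{rem:four} there explains an unused clause in the definition for links that we do not impose. Section~\ref{sec:solvable} extends both theorems to $(2.5)$-solvable knots.

\section{Notation and Background}\label{sec:background}

Manifolds are oriented, chains are finite, and homology has rational coefficients unless others are shown.

Let $J$ be an $m$-component link with vanishing linking numbers, let $M_J$ be its zero surgery, and put $G=\pi_1(M_J)$. Let $f:G\to A$ be an epimorphism onto a free abelian group, with associated cover $\wt M_J$. The rank of the $\Q A$-module $H_1(\wt M_J)$ is the \textbf{Alexander nullity} $\eta(J,f)$. It is \textbf{maximal} if $f$ is non-trivial and $\eta(J,f)=m-1$. For a knot, $f$ is the abelianization unless we say otherwise. Then $H_1(\wt M_J)$ is the \textbf{rational Alexander module} $\Al(J)$, a torsion module of dimension $\deg\Delta_J$ over $\Q$.

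Suppose that $A$ acts on a manifold by covering translations. Let $u,v$ be chains of complementary dimensions such that the boundary of each misses every translate of the other. Set
\begin{equation}\label{eq:bracket}
\langle u,v\rangle=\sum_{a\in A}(u\cdot av)\,a\ \in\ \Q A .
\end{equation}
Then $\langle pu,qv\rangle=p\bar q\langle u,v\rangle$ for $p,q\in\Q A$, where $\bar a=a^{-1}$. The classical \textbf{Blanchfield form} on the torsion submodule of $H_1(\wt M_J)$ is given as follows \cite{Bl}. Represent two torsion classes by cycles $x,y$ with disjoint images in $M_J$, and write $px=\partial c$ with $0\neq p\in\Q A$. Then
\begin{equation}\label{eq:Bl}
\Bl(x,y)=p^{-1}\langle c,y\rangle \pmod{\Q A}.
\end{equation}
A submodule $P\subset H_1(\wt M_J)$ is \textbf{isotropic} if $\Bl$ vanishes on all pairs of torsion elements of $P$. For a knot, $P$ is a \textbf{Lagrangian} if $P=P^\perp$. A Lagrangian has half the dimension of the Alexander module.

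For a connected space $X$, put $X_0=X$ and let $X_{n+1}\to X_n$ be the cover corresponding to the kernel of $\pi_1(X_n)\to H_1(X_n;\Q)$. The groups $\pi_1(X_n)$ form the \textbf{rational derived series} of $\pi_1(X)$. The deck group of $X_n\to X$ is \textbf{PTFA}, that is, it has a finite normal series with torsion-free abelian quotients. We quote three facts, in which $\G$ is any PTFA group.

\begin{itemize}
\item[(A)] The ring $\Q\G$ embeds in its skew field of fractions $\KK\G$. Let $X$ be a compact connected manifold and let $\pi_1(X)\to\G$ be non-trivial. Then $H_0(X;\KK\G)=0$, and if $\beta_1(X)=1$ then $H_1(X;\KK\G)=0$ \cite[Section 2, Proposition 2.11]{COT}.

\item[(B)] Let $M$ be a closed connected $3$-manifold. The \textbf{von Neumann $\rho$-invariant} $\rho(M,\phi)$ of $\phi:\pi_1(M)\to\G$ depends only on $\ker\phi$. If $\phi$ extends over a compact $4$-manifold $W$ with boundary $M$, then $\rho(M,\phi)=\sigma^{(2)}_\G(W)-\sigma(W)$. The $L^{(2)}$-signature $\sigma^{(2)}_\G(W)$ is a function of the intersection form on $H_2(W;\KK\G)$. This function is additive under orthogonal sums, and its absolute value is at most the rank of the form. See \cite[Section 5]{COT}, \cite{LS} and \cite[Section 2]{Cha}.

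\item[(C)] If $V$ is the exterior of a slice disk for $K$, then the kernel $P_V$ of $\Al(K)\to H_1(V_1)$ is a Lagrangian. This is classical; it is the case $n=1$ of \cite[Theorem 4.4]{COT}.
\end{itemize}

\section{Derivatives and Their Signatures}\label{sec:derivatives}

We recall the definitions of \cite{CHL} and state the theorems. A submodule $P\subset H_1(\wt M_J)$ determines a normal subgroup of $G$,
$$
\wt P=\ker\big(\ker f\longrightarrow H_1(\wt M_J)/P\big),
$$
and hence a metabelian quotient $\phi_P:G\to G/\wt P$.

\begin{defn}\label{def:sig}
The \textbf{zero-th order signature} of $(J,f)$ is $\rho_0^f(J)=\rho(M_J,f)$. If $P$ is isotropic, then $\rho(M_J,\phi_P)$ is a \textbf{first-order signature} of $(J,f)$. If $f$ is trivial, these signatures are taken to be zero.
\end{defn}

For knots the first-order signatures are exactly those of \cite[Definition 4.1]{CHL}, and $\rho_0^f(J)=\rho_0(J)$ \cite[Proposition 5.1]{COT2}. For links see Remark~\ref{rem:four}.

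Let $\Sigma$ be a genus $g$ Seifert surface for a knot $K$, and let $Y\subset M_K$ be the exterior of $\Sigma$ in $S^3$. Fix a lift of $Y$ to $\wt M_K$. Pushing off in the positive direction gives maps
\begin{equation}\label{eq:onto}
H_1(\Sigma)\longrightarrow H_1(Y)\longrightarrow \Al(K),
\end{equation}
whose composite is well known to be onto.

A \textbf{derivative} of $K$ is a link $J=\{J_1,\dots,J_g\}$ on $\Sigma$ whose classes form a basis of a summand of $H_1(\Sigma;\Z)$ on which the Seifert form vanishes. It \textbf{represents} a Lagrangian $P$ if its image under \eqref{eq:onto} spans $P$. Put $\Sigma$ in disk-band form with the $J_i$ among the cores, and let $\alpha_i\subset Y$ be a meridian of the band carrying $J_i$. The $\alpha_i$ are homologous in $M_J$ to the meridians of $J$, so they form a basis of $H_1(M_J;\Z)$. A derivative representing $P$ is equipped with the map $f$, onto its image in $\Al(K)/P$, that sends the $i$th meridian to the class of $\alpha_i$.

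\begin{lem}\label{lem:curve}
If $\Sigma$ has genus one, then each Lagrangian $P$ is represented by a derivative on $\Sigma$.
\end{lem}

\begin{proof}
If $\Delta_K=1$ then $P=0$ and the Seifert matrix is singular. Take a simple closed curve representing a primitive vector in its kernel.

Otherwise all three spaces in \eqref{eq:onto} have dimension two, so both maps are isomorphisms. The line $P$ is then spanned by a simple closed curve $J\subset\Sigma$. The deck transformation acts on $P$ by a scalar, which is not $1$ because $\Delta_K(1)\neq0$. It follows that the two push-offs satisfy $J^-=sJ^+$ in $H_1(Y)$, with $s\neq 1$. They have the same linking number with $J$, so that number is zero.
\end{proof}

\begin{defn}
For each Lagrangian $P$ with $\rho(M_K,\phi_P)=0$, choose a derivative $(J,f)$ representing $P$. The first-order signatures of the chosen derivatives form a \textbf{complete set of second-order signatures} of $K$.
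\end{defn}

\begin{thm}[{\cite[Theorem 7.2]{CHL}}]\label{thm:main}
Let $\Sigma$ be any genus one Seifert surface for a slice knot $K$. Then $\Sigma$ carries a homologically essential simple closed curve of self-linking zero whose zero-th order signature is zero and one of whose first-order signatures is zero. Moreover, zero belongs to every complete set of second-order signatures formed using genus one surfaces.
\end{thm}

An \textbf{infected trivial link} is one obtained from a trivial link by finitely many infections along null-homologous curves. On the zero surgery, each infection replaces a solid torus neighborhood of the curve by a knot exterior, the meridian of the knot being glued to the longitude of the curve.

\begin{thm}[{\cite[Theorem 7.4]{CHL}}]\label{thm:main2}
Let $K$ be slice. A complete set of second-order signatures formed from derivatives of maximal Alexander nullity contains a number of absolute value at most $g-1$, where $g$ is the genus of the surface used. A complete set formed from infected trivial links contains zero.
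\end{thm}

\section{Fillings}\label{sec:fillings}

For a $4$-manifold $W$ we write $\G_n$ for the deck group of $W_n\to W$.

\begin{defn}
Let $f$ be non-trivial. A \textbf{filling of $(J,f)$ of depth $n$} is a compact connected $4$-manifold $W$ such that
$$
\partial W=M_J,\qquad \beta_1(W)=1,\qquad \sigma(W)=0,\qquad \ker(G\to\G_n)=\ker f .
$$
\end{defn}

For example, a slice disk exterior is a filling of depth $1$ with Euler characteristic zero.

The last condition identifies one component of $\partial W_n$ with $\wt M_J$, and its stabilizer in $\G_n$ with $A$. So a filling selects the submodule
$$
P_W=\ker\big(H_1(\wt M_J)\to H_1(W_n)\big).
$$
By the definition of $W_{n+1}$, a loop in $M_J$ dies in $\G_{n+1}$ exactly when it lifts to a loop in $\wt M_J$ that is zero in $H_1(W_n)$. That is,
\begin{equation}\label{eq:kernel}
\ker(G\to\G_{n+1})=\wt P_W .
\end{equation}

\subsection{A filling for the derivative}

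The manifold in the next proof is that of \cite[Section 8]{CHL}.

\begin{prop}\label{prop:W}
Suppose that $\Delta_K\neq1$ and that $V$ is a filling of $K$ of depth $1$ for which $P_V$ is a Lagrangian. Let $(J,f)$ be a derivative on a genus $g$ surface $\Sigma$ that represents $P_V$. Then $f$ is non-trivial, and $(J,f)$ has a filling $W\supset V$ of depth $2$ with $\chi(W)=\chi(V)+g-1$.
\end{prop}

\begin{proof}
Attach $2$-handles to $V$ along $J$ with the zero framing, which is also the framing given by $\Sigma$. The new boundary is the zero surgery on $K\cup J$, which we view as a surgery on $K\subset M_J$. Since $\Sigma-J$ is connected and planar, $\Sigma$ compresses in $M_J$ to a disk. This disk has boundary $K$ and induces the surgery framing. Hence the new boundary is $M_J\#(S^1\times S^2)$. Attach a $3$-handle along the $2$-sphere to obtain $W$. Then $\partial W=M_J$ and $\chi(W)=\chi(V)+g-1$. All the handles are attached away from $Y$, so $Y$ lies in both $M_K$ and $M_J$.

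Each $J_i$ bounds a surface in $S^3-K$. Thus $H_1(W;\Z)=H_1(V;\Z)$, and $H_2(W)$ is generated by $H_2(V)$ and these surfaces capped off by the cores of the handles. The capped surfaces miss the interior of $V$. They intersect one another according to the linking matrix of $J$, which is zero. So $\sigma(W)=\sigma(V)=0$.

Since $J$ represents $P_V$, every lift of every $J_i$ is zero in $H_1(V_1)$. Therefore
$$
H_1(W_1)=H_1(V_1)\supset\Al(K)/P_V .
$$
The $\alpha_i$ generate $H_1(M_J;\Z)$ and are null-homologous in $V$, so $M_J$ lifts to $W_1$. Choose the lift that contains our lift of $Y$. Then $G\to H_1(W_1)$ sends the $i$th meridian to the class of $\alpha_i$, so it is $f$ followed by an inclusion. This says that $\ker(G\to\G_2)=\ker f$. Finally, $H_1(Y)\to H_1(W_1)$ factors through $H_1(M_J)$, and by \eqref{eq:onto} its image is $\Al(K)/P_V\neq0$. So $f$ is non-trivial.
\end{proof}

Theorem~\ref{thm:main} now reduces to the following statement, whose proof occupies the rest of this section.

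\begin{thm}\label{thm:filling}
If a knot $J$ has a filling $W$ with $\chi(W)=0$, then $\rho_0(J)=0$, the submodule $P_W$ is isotropic, and $\rho(M_J,\phi_{P_W})=0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the exterior of a slice disk. By (C), $P_V$ is a Lagrangian. Theorem~\ref{thm:filling}, applied to $V$, gives $\rho(M_K,\phi_{P_V})=0$. So every complete set includes the first-order signatures of a derivative representing $P_V$. By Lemma~\ref{lem:curve}, there is such a derivative on $\Sigma$.

Let $(J,f)$ be any derivative on a genus one surface that represents $P_V$. If $\Delta_K=1$ then $f$ is trivial and the signatures are zero by convention. Otherwise, by Proposition~\ref{prop:W}, $f$ is the abelianization and $J$ has a filling with Euler characteristic zero. Apply Theorem~\ref{thm:filling}.
\end{proof}

\subsection{The rank of the intersection form}

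\begin{lem}\label{lem:rank}
Let $W$ be a compact connected $4$-manifold with connected boundary $M$ and $\beta_1(W)=1$. Let $\pi_1(W)\to\G$ be a homomorphism to a PTFA group that is non-trivial on $\pi_1(M)$. Then $H_2(W;\KK\G)$ has dimension $\chi(W)$, and its intersection form has rank $\chi(W)-\dim H_1(M;\KK\G)$.
\end{lem}

\begin{proof}
Use coefficients in $\KK\G$. By (A), the groups $H_0(M)$, $H_0(W)$ and $H_1(W)$ vanish. Hence so do $H_0(W,M)$ and $H_1(W,M)$, and by duality so do $H_4(W)$ and $H_3(W)$. Thus $H_2(W)$ and its dual $H_2(W,M)$ have dimension $\chi(W)$. The adjoint of the intersection form is the first map in the exact sequence $H_2(W)\to H_2(W,M)\to H_1(M)\to0$.
\end{proof}

\subsection{The kernel is isotropic}

\begin{lem}\label{lem:link}
Let $W$ be a filling of $(J,f)$ of depth $n$. If the intersection form on $H_2(W;\KK\G_n)$ is zero, then $P_W$ is isotropic.
\end{lem}

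\begin{proof}
On $H_2(W_n)$ the form takes values in $\Q\G_n\subset\KK\G_n$, and its coefficients are ordinary intersection numbers. So any two $2$-cycles in $W_n$ have intersection number zero. From now on we use only this fact and the action of the abelian group $A$ on $W_n$, which preserves the boundary component $N=\wt M_J$. All brackets are the sums \eqref{eq:bracket} over $A$.

Represent two torsion elements of $P_W$ by cycles $x,y$ in $N$ with disjoint images in $M_J$. Choose a non-zero $p\in\Q A$ and $2$-chains $c,d$ in $N$ with $\partial c=px$ and $\partial d=py$.

Lift a collar of $\partial W$ to obtain a collar $N\times[0,2]$ of $N=N\times0$. Both $x$ and $y$ bound in $W_n$. So there is a $2$-chain $u$ in the interior of $W_n$ with $\partial u=x\times1$. There is also a $2$-chain $v$, with $\partial v=y\times 0$, that agrees with the product chain $y\times[0,2]$ in $N\times[0,2)$. The boundary of each of $u,v$ misses all translates of the other, so $\langle u,v\rangle\in\Q A$ is defined. Form the $2$-cycles
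$$
z=pu-c\times1,\qquad w=pv-d\times0 .
$$
The cycle $z$ misses $N\times 0$, and $c\times1$ meets the translates of $v$ just as $c$ meets the translates of $y$ in $N$. Therefore
\begin{equation}\label{eq:key}
0=\langle z,w\rangle=\bar p\,\langle z,v\rangle=\bar p\,\big(p\,\langle u,v\rangle\pm\langle c,y\rangle\big),
\end{equation}
where the last bracket is taken in $N$. Since $\Q A$ is a domain, $p^{-1}\langle c,y\rangle=\mp\langle u,v\rangle$ lies in $\Q A$. By \eqref{eq:Bl}, $\Bl(x,y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
Let $n$ be the depth. By Lemma~\ref{lem:rank}, the intersection forms of $W$ over $\KK\G_n$ and $\KK\G_{n+1}$ are zero. By (B), the $\rho$-invariants of $G\to\G_n$ and $G\to\G_{n+1}$ vanish. The first is $\rho_0(J)$, and by \eqref{eq:kernel} the second is $\rho(M_J,\phi_{P_W})$. By Lemma~\ref{lem:link}, $P_W$ is isotropic.
\end{proof}

\section{Surfaces of Higher Genus}\label{sec:genus}

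\begin{proof}[Proof of Theorem~\ref{thm:main2}]
As in genus one, the complete set includes the first-order signatures of a derivative $(J,f)$ representing $P_V$, where $V$ is a slice disk exterior, and we may assume that $\Delta_K\neq1$. Proposition~\ref{prop:W} gives a filling $W$ of depth $2$ with $\chi(W)=g-1$. For $n=2,3$ put $r_n=\dim H_1(M_J;\KK\G_n)$. By Lemma~\ref{lem:rank} the form of $W$ over $\KK\G_n$ has rank $g-1-r_n$, so by (B)
\begin{equation}\label{eq:bound}
|\rho(M_J,G\to\G_n)|\leq g-1-r_n .
\end{equation}
Since $A\subset\G_2$, the skew field $\KK\G_2$ is a vector space over the fraction field of $\Q A$. Hence $r_2=\eta(J,f)$. For $n=2$, then, \eqref{eq:bound} is the estimate $|\rho_0^f(J)|\leq g-1-\eta(J,f)$ of \cite[Corollary 5.9]{CHL}.

If the nullity is maximal, the form over $\KK\G_2$ is zero, and $P_W$ is isotropic by Lemma~\ref{lem:link}. By \eqref{eq:kernel}, $\rho(M_J,G\to\G_3)$ is then a first-order signature of $(J,f)$. By \eqref{eq:bound}, its absolute value is at most $g-1$.

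Now let $J$ be an infected trivial link. It suffices to show that $r_n\geq g-1$ for $n=2,3$, since then the nullity is maximal and the bound \eqref{eq:bound} is zero. Undoing an infection changes the fundamental group by killing the commutator subgroup of the inserted knot group. The meridian of that knot is null-homologous, so the elements killed lie in the second derived subgroup. Thus there is an epimorphism from $G$ to the free group $F$ of rank $g$, with kernel contained in the second derived subgroup of $G$. The image of $G$ in $\G_n$ is metabelian and non-trivial, so $G\to\G_n$ factors non-trivially through $F$. Consequently $H_1(M_J;\KK\G_n)$ maps onto $H_1(F;\KK\G_n)$. The latter has dimension $g-1$, by (A) and the Euler characteristic of a wedge of $g$ circles.
\end{proof}

\begin{rem}\label{rem:four}
For links, \cite[Definition 6.1]{CHL} puts conditions on the kernel $L$ of the representation. The first three are that $G/L$ is PTFA, that $L$ lies between $\ker f$ and the second rational derived subgroup of $G$, and that the torsion classes coming from $L$ span an isotropic submodule. These are immediate for $L=\wt P$ with $P$ isotropic, because $\ker f/\wt P$ embeds in the vector space $H_1(\wt M_J)/P$.

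A fourth condition, which \cite{CHL} sets aside as unused, is that $([G,G]/L)\otimes\Q$ be a finitely generated torsion $\Q A$-module. It is automatic for knots, so it has no bearing on Theorem~\ref{thm:main}. We do not claim it for links. Our representation is the one used in \cite{CHL}. What the argument there gives, and what follows here from \eqref{eq:kernel} and (A), is that this module embeds in $H_1(W_2)$, which is torsion over the larger ring $\Q\G_2$.

Torsion over $\Q A$ can fail for this representation. The usual ribbon disk exterior of the square knot fibers, with fiber a genus two handlebody. Take $J$ on the fiber surface to be a complete system of meridians of the handlebody. Then $G$ is free of rank two and maps isomorphically onto the commutator subgroup of $\pi_1(W)$, so the module has rank one.
\end{rem}

\section{Extension to $(2.5)$-Solvable Knots}\label{sec:solvable}

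Let $V$ be a \textbf{$(2.5)$-solution} for $K$ in the sense of \cite[Definition 1.2]{COT}. By that definition, $V$ is a filling of $K$ of depth $1$ with $\chi(V)=\beta_2(V)=2k$. Also, the cover corresponding to the second derived subgroup of $\pi_1(V)$ contains $2k$ two-dimensional classes whose equivariant intersection matrix is invertible over the group ring. We quote two further results, as does \cite{CHL}. The submodule $P_V$ is a Lagrangian \cite[Theorem 4.4]{COT}. And $\rho(M_K,\psi)=0$ whenever $\psi$ extends to a homomorphism from $\pi_1(V)$ to a PTFA group whose third derived subgroup is trivial \cite[Theorem 4.2]{COT}.

\begin{thm}[{\cite[Theorems 10.4 and 10.5]{CHL}}]
Theorems~\ref{thm:main} and~\ref{thm:main2} remain true for knots that have a $(2.5)$-solution.
\end{thm}

\begin{proof}
By \eqref{eq:kernel} and the second result just quoted, $\rho(M_K,\phi_{P_V})=0$. So again it suffices to treat a derivative $(J,f)$ representing $P_V$, with $\Delta_K\neq1$. Proposition~\ref{prop:W} gives a filling $W\supset V$ of depth $2$ with $\chi(W)=2k+g-1$. We check that \eqref{eq:bound} still holds, and that $P_W$ is still isotropic when the nullity is maximal. The argument of Section~\ref{sec:genus} then applies. It includes the case $g=1$, in which the nullity is always maximal.

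Let $n=2$ or $3$. By Lemma~\ref{lem:rank} and (A), the form on $H_2(V;\KK\G_n)$ is nonsingular of rank $2k$. Its $L^{(2)}$-signature is zero, because the $\rho$-invariant of $M_K$ and $\sigma(V)$ are. It therefore splits off from the form of $W$ as an orthogonal summand of signature zero. The complement has rank $g-1-r_n$, which proves \eqref{eq:bound}.

If the nullity is maximal, the form of $W$ over $\KK\G_2$ has rank $2k$. The $2k$ classes above span a $\Q\G_2$-submodule $U\subset H_2(W_2)$ on which the form is unimodular of rank $2k$. Hence the form vanishes on $U^\perp$. Represent the elements of $U$ by cycles outside the collar of $\partial W_2$. In the proof of Lemma~\ref{lem:link}, unimodularity lets us add such cycles to $u$ and $v$ so that both have zero intersection with all of $U$. Then $z,w\in U^\perp$, so $\langle z,w\rangle=0$. This equality was the only use of the hypothesis of that lemma, so $P_W$ is isotropic.
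\end{proof}

\end{document}
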